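\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bg}{\mathbf g}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Res}{\operatorname{Res}}

\title[A complex case of Vojta's general abc conjecture]{A short proof of a complex case of Vojta's general abc conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D35; Secondary 32H30, 11J97}

\begin{document}

\begin{abstract}
Guo and Wang proved a second main theorem with truncation level one, and with an explicit exceptional set, for entire curves in $\PP^2$ that are highly ramified over the coordinate lines. We deduce their theorem directly from the lemma on the logarithmic derivative and Cartan's theorem for fixed hyperplanes. Multiple zeros are counted by one Wronskian or, if that Wronskian vanishes, by one resultant. The constants are explicit and depend only on $\epsilon$ and the degree of the target curve. As an application, we obtain an explicit multiplicity bound in a case of Campana's orbifold conjecture.
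\end{abstract}

\maketitle

\section{Introduction}

The Green--Griffiths--Lang conjecture predicts that no entire curve in a variety of log general type is Zariski dense. Campana \cite{Cam} proposed an extension in which the curve may meet the boundary with prescribed multiplicities. Let $D_1,\dots,D_q$ be distinct prime divisors on a smooth complex projective variety $X$. An \emph{orbifold divisor} is a sum $\Delta=\sum_i(1-\frac1{m_i})D_i$ with $m_i\in\mathbb Q_{>1}\cup\{\infty\}$. An \emph{orbifold entire curve} $f:\CC\to(X,\Delta)$ is a holomorphic map to $X$, with image not contained in the support of $\Delta$, such that every point of $f^*D_i$ has multiplicity at least $m_i$. According to Campana's conjecture, if $K_X+\Delta$ is big, then one proper Zariski closed set contains all nonconstant orbifold entire curves.

Apart from the value of the bound, the following case is due to Guo and Wang \cite[Theorem 1.1]{GW}. Plane curves are in \emph{general position} if no three of them have a common point.

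\begin{theorem}\label{campana}
Let $\Delta=\Delta_0+\sum_{i=0}^2(1-\frac1{m_i})H_i$ be an orbifold divisor on $\PP^2$ with $\deg\Delta>3$, where the lines $H_0,H_1,H_2$ and the support of $\Delta_0$ are in general position. Let $d$ be the degree of that support. If $\min_i m_i\ge(96d^2)^8$, then a proper Zariski closed subset of $\PP^2$ contains every nonconstant orbifold entire curve in $(\PP^2,\Delta)$.
\end{theorem}

It follows from their main theorem \cite[Theorem 1.4]{GW}. The purpose of this article is to give a short proof of that theorem, in the following explicit form.

\begin{theorem}\label{main}
Let $G\in\CC[x_0,x_1,x_2]$ be homogeneous of degree $d\ge1$, without monomial or repeated factors. Suppose that $[G=0]$ and the lines $H_i=[x_i=0]$, $0\le i\le2$, are in general position. Let $0<\epsilon\le1$, and put
\[
n=d\,\lceil 32d/\epsilon\rceil,\qquad \ell=n^8 .
\]
There is a proper Zariski closed set $W\subset\PP^2$, depending only on $G$ and $\epsilon$, with the following property. If $\Delta=\sum_{i=0}^2(1-\frac1{m_i})H_i$ with $\min_i m_i\ge\ell$, then every nonconstant orbifold entire curve $\bg:\CC\to(\PP^2,\Delta)$ with $\bg(\CC)\not\subset W$ satisfies
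\begin{itemize}
\item[\rm(i)] $N_{G(\bg)}(0,r)-N^{(1)}_{G(\bg)}(0,r)\le_{\exc}\epsilon\,T_{\bg}(r)$,
\item[\rm(ii)] $N^{(1)}_{G(\bg)}(0,r)\ge_{\exc}(d-\epsilon)\,T_{\bg}(r)$.
\end{itemize}
The set $W$ is a finite union of curves $[x_0^{n_0}x_1^{n_1}x_2^{n_2}=\gamma]$, where $\gamma\in\CC^*$ and the $n_i$ are integers, not all zero, with $n_0+n_1+n_2=0$ and $|n_i|\le n$.
\end{theorem}

\begin{remark}
The set $W$ is written down in Section \ref{proofmain}. The restriction $\epsilon\le1$ costs nothing, since both conclusions weaken as $\epsilon$ grows. We have not tried to make $\ell$ small.
\end{remark}

For a normal crossing divisor $D$ and an ample divisor $A$ on $X$, Vojta's general abc conjecture \cite{Vo} asks for the inequality
\[
T_{K_X+D,f}(r)\le_{\exc}N_f^{(1)}(D,r)+\epsilon\,T_{A,f}(r)
\]
for all nonconstant entire curves $f$ not contained in a proper Zariski closed set independent of $f$. Assertion (ii) gives this inequality for $D=[G=0]+H_0+H_1+H_2$ and highly ramified curves.

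For curves in semi-abelian varieties, truncation at level one is due to Noguchi, Winkelmann and Yamanoi \cite{NWY}. To allow ramified intersections with the boundary, Guo and Wang formulate a second main theorem for moving targets that grow as fast as the curve, and with it they extend the GCD theorem of Levin and Wang \cite{LW}. They also use the truncated second main theorem for hypersurfaces \cite{AP}, and they prove (i) and (ii) again, by cases, when some monomial in the coordinates grows slowly. Ru and Wang \cite{RW} extended the theorem to all dimensions by transferring the GCD method to parabolic Riemann surfaces. A recent preprint of B.~Guo, Hou and Xie \cite{GHX} establishes Vojta's inequality for simple normal crossing divisors on all surfaces, by a much longer argument involving jet differentials, rescaling and foliations. When $D$ has simple normal crossings, their theorem yields (i) and (ii) outside a proper Zariski closed set, with a smaller $\ell$.

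Our proof uses none of these results. Write $\bg=[1:u:v]$ and $F=G(1,u,v)$. The functions $\alpha=u'/u$ and $\beta=v'/v$ grow slowly, and $F'$ is a polynomial in $u,v,\alpha,\beta$. We take the Wronskian of $p$ multiples of $F$ and $F'$. Away from the coordinate lines, it vanishes to order at least $p(\ord_zF-1)$. The multiples are combinations of $q$ terms $\alpha^s\beta^tu^iv^j$, where $q-p$ is very small compared with $p$. After division by the product of all $q$ factors $u^iv^j$, the Wronskian is therefore a polynomial of low degree in $1/u$ and $1/v$, and so it has few zeros. If it vanishes identically, then some $u^av^b$ grows slowly, and a resultant counts the multiple zeros instead. In both cases Cartan's theorem finishes the proof.

Several ingredients come from earlier work. Comparing $F$ with $F'$, and bounding common zeros by a Wronskian, are ideas of Corvaja and Zannier \cite{CZ}. The small codimension of the ideal of two coprime polynomials underlies the GCD theorems of \cite{Le,LW}. Multiplying by products of the moving coefficients is Steinmetz's device \cite{St}. A Borel lemma for highly ramified functions, the monomial change of variables followed by elimination, and the description of $W$ by discriminants all appear in \cite{GW}. The simplification comes from two identities. The expansion \eqref{expansion} replaces the GCD theorem and the theory of moving targets. The factorization \eqref{factor} treats a slowly growing monomial without any division into cases, and it also supplies the coprimality needed for the Wronskian.

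Section \ref{prelim} recalls the classical results that we use. Section \ref{large} contains two lemmas on curves with large multiplicities, and Section \ref{multiple} contains the estimate for multiple zeros. The two theorems are proved in Sections \ref{proofmain} and \ref{proofcampana}.

\section{Preliminaries}\label{prelim}

We use the standard notation of Nevanlinna theory; see \cite{Ru}. For a meromorphic function $f$ on $\CC$, we write $N_f(a,r)$ for the counting function of its $a$-points, $N_f^{(s)}(a,r)$ for the truncation at level $s$, and $T_f(r)=m_f(\infty,r)+N_f(\infty,r)$ for the characteristic. A holomorphic curve $\mathbf f=(f_0,\dots,f_s)$ in $\PP^s$ is always given by entire functions without common zeros, and
\[
T_{\mathbf f}(r)=\int_0^{2\pi}\log\max_i|f_i(re^{\sqrt{-1}\,\phi})|\,\frac{d\phi}{2\pi}.
\]
We take $r\ge1$ and often omit it. The sign $\le_{\exc}$ denotes an inequality valid outside a set of $r$ of finite Lebesgue measure.

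Jensen's formula gives the following facts, which we use without comment. For nonzero meromorphic functions and $j\in\mathbb Z$,
\[
T_{f_1f_2}\le T_{f_1}+T_{f_2},\qquad T_{f^j}=|j|\,T_f+O(1),\qquad N_f(0,r)\le T_f+O(1).
\]
For a curve $\bg=(g_0,g_1,g_2)$ with $g_0\not\equiv0$ and a form $G$ with $G(\bg)\not\equiv0$,
\[
T_{g_i/g_0}-O(1)\le T_{\bg}\le T_{g_1/g_0}+T_{g_2/g_0}+O(1),\qquad N_{G(\bg)}(0,r)\le(\deg G)\,T_{\bg}+O(1).
\]
We need only two further results.

\begin{lemma}[Logarithmic derivative]\label{lld}
If $f$ is a nonconstant meromorphic function, then $m_{f'/f}(\infty,r)\le_{\exc}o(T_f(r))$.
\end{lemma}

\begin{theorem}[Cartan \cite{Car}]\label{cartan}
Let $\mathbf f:\CC\to\PP^s$ be a holomorphic curve contained in no hyperplane, and let the linear forms $L_1,\dots,L_q$ define hyperplanes in general position. Then
\[
(q-s-1)\,T_{\mathbf f}(r)\le_{\exc}\sum_{j=1}^qN^{(s)}_{L_j(\mathbf f)}(0,r)+o(T_{\mathbf f}(r)).
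\]
\end{theorem}

Both statements include the rational case, where the error terms are bounded above. For $s=1$, Theorem \ref{cartan} is Nevanlinna's second main theorem.

\section{Curves with large multiplicities}\label{large}

Until the end of Section \ref{proofmain}, let $G,d,\epsilon,n,\ell$ be as in Theorem \ref{main}. Put $k=\lceil32d/\epsilon\rceil$, so that
\[
n=dk\ge32d^2/\epsilon\ge32 .
\]
Let $\bg=(g_0,g_1,g_2)$ be a nonconstant curve such that $g_0g_1g_2\not\equiv0$ and every zero of every $g_i$ has multiplicity at least $\ell$. Set
\[
u=\frac{g_1}{g_0},\quad v=\frac{g_2}{g_0},\quad \alpha=\frac{u'}u,\quad\beta=\frac{v'}v,\quad T=T_{\bg}(r),\quad \sigma=\frac{4T}{\ell}.
\]
Let $\Sigma$ be the zero set of $g_0g_1g_2$, and let $N_\Sigma$ be its counting function without multiplicities. Then
\begin{equation}\label{sigma}
N_\Sigma\le\frac1\ell\sum_{i=0}^2N_{g_i}(0,r)\le\frac34\,\sigma+O(1).
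\end{equation}
Since $T\to\infty$, any fixed positive multiple of $\sigma$ absorbs terms $O(1)$ and $o(T)$.

For an integer $t\ge0$, let $\cA_t$ be the space of meromorphic functions $\theta$ whose poles lie in $\Sigma$ and have order at most $t$, and which satisfy $m_\theta(\infty,r)\le_{\exc}o(T)$. Clearly $\CC\subset\cA_t\subset\cA_{t+1}$ and $\cA_s\cA_t\subset\cA_{s+t}$. By Lemma \ref{lld}, $\alpha,\beta\in\cA_1$. We write $\Wr$ for the Wronskian.

\begin{lemma}\label{weights}
\mbox{}
\begin{itemize}
\item[\rm(a)] Let $t\ge1$ and $\Psi=\sum_{0\le i,j\le m}\theta_{ij}f_1^if_2^j$, with $\theta_{ij}\in\cA_t$ and $f_1,f_2$ meromorphic. Then $T_\Psi\le_{\exc}m(T_{f_1}+T_{f_2})+t\sigma$. In particular, $T_\theta\le_{\exc}t\sigma$ for $\theta\in\cA_t$.
\item[\rm(b)] If $\theta_1,\dots,\theta_s\in\cA_k$ and $\mu_1,\dots,\mu_s$ are monomials in $u,v$, then
\[
\Wr(\theta_1\mu_1,\dots,\theta_s\mu_s)\in\mu_1\cdots\mu_s\,\cA_{s(k+s)}.
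\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), add the inequalities
\begin{align*}
m_\Psi(\infty,r)&\le_{\exc}m\bigl(m_{f_1}(\infty,r)+m_{f_2}(\infty,r)\bigr)+o(T),\\
N_\Psi(\infty,r)&\le m\bigl(N_{f_1}(\infty,r)+N_{f_2}(\infty,r)\bigr)+tN_\Sigma
\end{align*}
and use \eqref{sigma}. By (a) and Lemma \ref{lld}, differentiation maps $\cA_t$ into $\cA_{t+1}$. As $\mu_i'/\mu_i\in\cA_1$, induction gives $(\theta_i\mu_i)^{(j)}\in\mu_i\cA_{k+j}$. Expanding the determinant proves (b).
\end{proof}

A pair of coprime integers $(a,b)$ is \emph{admissible} if $\max\{|a|,|b|,|a+b|\}\le n$. We then also call $u^av^b$ an \emph{admissible monomial}. Let $M(t)=\binom{t+2}2$ be the number of monomials of degree at most $t$ in two variables. The next statement is a form of Borel's lemma.

\begin{lemma}\label{borel}
Let $\Phi(x,y)$ be a nonzero polynomial of degree at most $n$, with coefficients in $\cA_k$, such that $\Phi(u,v)\equiv0$.
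\begin{itemize}
\item[\rm(a)] Some admissible monomial $\lambda$ satisfies $T_\lambda\le_{\exc}n^4\sigma$.
\item[\rm(b)] If $\Phi$ has constant coefficients, then some admissible monomial is constant.
\end{itemize}
\end{lemma}

\begin{proof}
Among the nonzero terms of $\Phi(u,v)$, choose a minimal family that is linearly dependent over $\CC$. After multiplying its members by nonzero constants, we have
\begin{equation}\label{minimal}
\theta_0\mu_0+\dots+\theta_s\mu_s=0,\qquad 1\le s<M(n).
\end{equation}
Here $\theta_i\in\cA_k$, the monomials $\mu_i$ have distinct exponents, and any $s$ of the terms are linearly independent. For $i\ge1$, the Wronskian omitting $\theta_i\mu_i$ and the one omitting $\theta_0\mu_0$ are nonzero and agree up to sign. By Lemma \ref{weights}(b), $\mu_i/\mu_0$ is therefore a quotient of two elements of $\cA_{s(k+s)}$. Dividing its exponents by their greatest common divisor, we write it as a positive power of an admissible monomial $\lambda_i=u^{a_i}v^{b_i}$. Since $2s(k+s)\le\frac12n^2(n+3)(n+5)<n^4$, Lemma \ref{weights}(a) gives $T_{\lambda_i}\le_{\exc}n^4\sigma$. This proves (a).

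Suppose that $j=a_1b_i-a_ib_1\ne0$ for some $i$. From $u^j=\lambda_1^{b_i}\lambda_i^{-b_1}$ and $v^j=\lambda_1^{-a_i}\lambda_i^{a_1}$ we get
\[
T\le T_u+T_v+O(1)\le_{\exc}4n^5\sigma+O(1)=16n^{-3}\,T+O(1),
\]
which is impossible. Hence $(a_i,b_i)=\pm(a_1,b_1)$ for all $i\ge1$. In case (b), dividing \eqref{minimal} by $\mu_0$ now shows that $\lambda_1$ is a root of a nonzero Laurent polynomial over $\CC$. So $\lambda_1$ is constant.
\end{proof}

\section{Multiple zeros}\label{multiple}

\subsection{The key estimate}
Put
\[
P(x,y)=G(1,x,y),\qquad Q(x,y)=\alpha\,xP_x+\beta\,yP_y,\qquad F=P(u,v),
\]
so that $F'=Q(u,v)$. The polynomial $P$ is squarefree. By general position, $1$, $x^d$ and $y^d$ all occur in $P$. Let $N^*$ be the counting function of the zeros $z\notin\Sigma$ of $F$, each taken with multiplicity $\ord_zF-1$. The estimates of this section assume that
\begin{equation}\label{standing}
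\text{no admissible monomial is constant.}
\end{equation}
By Lemma \ref{borel}(b), this implies that
\begin{equation}\label{indep}
\text{the functions $u^iv^j$ with $i,j\ge0$ and $i+j\le d$ are linearly independent over $\CC$.}
\end{equation}
In particular $F\not\equiv0$.

\begin{theorem}\label{key}
If \eqref{standing} holds, then $N^*\le_{\exc}\frac\epsilon2\,T+n^7\sigma$.
\end{theorem}

\subsection{A resultant}\label{resultant}
For each admissible pair $(a,b)$, fix integers $\hat a,\hat b$ of absolute value at most $n$ with $a\hat b-\hat ab=1$. For $(a,b)=(1,0)$ take $(\hat a,\hat b)=(0,1)$. The substitution
\[
X=x^ay^b,\quad Y=x^{\hat a}y^{\hat b},\qquad\text{with inverse}\qquad x=X^{\hat b}Y^{-b},\quad y=X^{-\hat a}Y^{a},
\]
is an isomorphism of Laurent polynomial rings. It turns $P$ into a Laurent monomial times a squarefree polynomial $R(X,Y)$ divisible by neither $X$ nor $Y$. Since $x^iy^j=X^{\hat bi-\hat aj}Y^{aj-bi}$, and since $1,x^d,y^d$ occur in $P$, we have
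\begin{equation}\label{degrees}
\deg_XR\le2dn,\qquad e:=\deg_YR=d\max\{|a|,|b|,|a+b|\}\le dn .
\end{equation}

For polynomials $f_1,f_2$ of degree at most $e$ in $Y$, let $\Res(f_1,f_2)$ be their Sylvester determinant of size $2e$. It vanishes if both degrees are less than $e$. It equals $c^e\prod_if_2(\omega_i)$ if $f_1=c\prod_{i=1}^e(Y-\omega_i)$. Define
\[
\delta(X)=\delta_{a,b}(X)=\Res(R,\,YR_Y)\in\CC[X].
\]
Thus $\delta(\gamma)\ne0$ if and only if $R(\gamma,Y)$ has degree $e$ and has $e$ distinct nonzero roots. The polynomial $\delta$ is not zero, because $R$ is squarefree in $\CC(X)[Y]$ and is not divisible by $Y$.

Let $\lambda=u^av^b$ and $w=u^{\hat a}v^{\hat b}$, and put
\[
R^*(Y)=\lambda'R_X(\lambda,Y)+\frac{w'}w\,YR_Y(\lambda,Y),\qquad \rho=\rho_{a,b}=\Res\bigl(R(\lambda,Y),R^*(Y)\bigr).
\]

\begin{lemma}\label{reslemma}
If \eqref{standing} holds, then $\rho\not\equiv0$ and $N^*\le_{\exc}\frac18n^3\,T_\lambda+dn\,\sigma+O(1)$.
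\end{lemma}

\begin{proof}
As $\lambda$ is not constant, there is a disc disjoint from $\Sigma$ on which $\delta(\lambda)$ has no zero. On this disc the roots $\omega_1,\dots,\omega_e$ of $R(\lambda,Y)$ are holomorphic functions without zeros. Differentiating $R(\lambda,\omega_i)=0$ gives $\lambda'R_X(\lambda,\omega_i)=-\omega_i'R_Y(\lambda,\omega_i)$. Hence $R^*(\omega_i)=(w'/w-\omega_i'/\omega_i)\,\omega_iR_Y(\lambda,\omega_i)$, and
\begin{equation}\label{factor}
\rho=\delta(\lambda)\prod_{i=1}^e\Bigl(\frac{w'}w-\frac{\omega_i'}{\omega_i}\Bigr).
\end{equation}
If $\rho\equiv0$, then $\omega_i=cw$ for some $i$ and some $c\in\CC^*$. Then $R(\lambda,cw)\equiv0$ on $\CC$, that is, $P(c^{-b}u,c^av)\equiv0$. This contradicts \eqref{indep}, so $\rho\not\equiv0$.

The resultant lies in the ideal generated by its two arguments, over any ring containing their coefficients. Take the ring of holomorphic functions on $\CC\setminus\Sigma$ and set $Y=w$. Then $\rho$ is a combination, over this ring, of $R(\lambda,w)$ and $R^*(w)=(R(\lambda,w))'$. Since $R(\lambda,w)$ is $F$ times a Laurent monomial in $u,v$, we get $\ord_z\rho\ge\ord_zF-1$ for $z\notin\Sigma$. Therefore $N^*\le T_\rho+O(1)$.

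Finally, $\lambda'R_X=(\lambda'/\lambda)\,\lambda R_X$, and both $\lambda'/\lambda$ and $w'/w$ lie in $\cA_1$. By \eqref{degrees}, the determinant $\rho$ is a polynomial in $\lambda$ of degree at most $2e\cdot2dn\le4d^2n^2\le n^3/8$, with coefficients in $\cA_e\subset\cA_{dn}$. Lemma \ref{weights}(a) completes the proof.
\end{proof}

\subsection{A Wronskian and the proof of Theorem \ref{key}}

\begin{proof}[Proof of Theorem \ref{key}]
Let $U_t\subset\cA_t$ be the $\CC$-span of $\alpha^t,\alpha^{t-1}\beta,\dots,\beta^t$, and fix a basis $\mathcal B_t$ of $U_t$. By \eqref{standing}, $\alpha$ and $\beta$ are nonzero. So $\dim U_t=1$ if $\beta/\alpha$ is constant, and $\dim U_t=t+1$ otherwise. In both cases $h=\dim U_k$ and $h_1=\dim U_{k-1}$ satisfy $0\le h-h_1\le h/k$.

Let $\varphi_1,\dots,\varphi_p$ be the following functions, where $i,j\ge0$:
\begin{align*}
&\theta\,u^iv^jF &&(\theta\in\mathcal B_k,\quad i+j\le n-d),\\
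&\theta\,u^iv^jF' &&(\theta\in\mathcal B_{k-1},\quad i+j\le n-d,\quad j<d).
\end{align*}
Each of them is a $\CC$-linear combination of the $q=hM(n)$ functions $\theta\,u^iv^j$ with $\theta\in\mathcal B_k$ and $i+j\le n$. We list the latter as $\theta_1\mu_1,\dots,\theta_q\mu_q$. The second row involves $\nu=M(n-d)-M(n-2d)\le dn$ pairs $(i,j)$, so $p=hM(n-d)+h_1\nu$. From $M(n)-2M(n-d)+M(n-2d)=d^2$ we obtain
\[
q-p=hd^2+(h-h_1)\nu\le2hd^2,\qquad p\ge\tfrac12hn^2-2hd^2\ge\tfrac14hn^2 .
\]
Consequently
\begin{equation}\label{count}
\frac{2n(q-p)}p\le\frac{16d^2}n\le\frac\epsilon2,\qquad k+p\le n+(n+1)M(n)\le n^3.
\end{equation}

\smallskip
\noindent\emph{Case 1: $\Wr(\varphi_1,\dots,\varphi_p)\not\equiv0$.}
By multilinearity, this Wronskian is a $\CC$-linear combination of the Wronskians of the families $(\theta_i\mu_i)_{i\in J}$, where $J$ runs over the $p$-element subsets of $\{1,\dots,q\}$. Lemma \ref{weights}(b) gives
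\begin{equation}\label{expansion}
\Psi:=\frac{\Wr(\varphi_1,\dots,\varphi_p)}{\mu_1\cdots\mu_q}=\sum_J\eta_J\prod_{i\notin J}\frac1{\mu_i},\qquad\eta_J\in\cA_{p(k+p)}.
\end{equation}
The right side is a polynomial of degree at most $n(q-p)$ in $1/u$ and $1/v$.

Let $z_0\notin\Sigma$ be a zero of $F$ of order $m+1$. Then $\varphi_i=(z-z_0)^m\psi_i$ with $\psi_i$ holomorphic at $z_0$, and
$\Wr(\varphi_1,\dots,\varphi_p)=(z-z_0)^{mp}\Wr(\psi_1,\dots,\psi_p)$.
Thus $\ord_{z_0}\Psi\ge mp$. By Lemma \ref{weights}(a),
\[
pN^*\le T_\Psi+O(1)\le_{\exc}2n(q-p)\,T+p(k+p)\,\sigma+O(1).
\]
Now divide by $p$ and use \eqref{count}.

\smallskip
\noindent\emph{Case 2: $\Wr(\varphi_1,\dots,\varphi_p)\equiv0$.}
The $\varphi_i$ are then linearly dependent over $\CC$. So a polynomial $\Phi=AP+BQ$ vanishes at $(u,v)$, where $A$ and $B$ have degree at most $n-d$, have coefficients in $U_k$ and $U_{k-1}$ respectively, are not both zero, and $\deg_yB<d$.

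We check that $\Phi\ne0$. Let $\mathcal M$ be the field of meromorphic functions. The Sylvester determinant of size $2d$ of $P$ and $Q$ with respect to $y$ lies in $\mathcal M[x]$. Its value at $x=u$ is $\rho_{1,0}$, which is nonzero by Lemma \ref{reslemma}. Hence $P$ and $Q$ are coprime in $\mathcal M(x)[y]$. If $\Phi=0$, then $P$ divides $B$ in this ring. As $\deg_yP=d$, this forces $B=0$ and then $A=0$, a contradiction.

The polynomial $\Phi$ has degree at most $n$ and coefficients in $\cA_k$. Lemma \ref{borel}(a) provides an admissible monomial $\lambda$ with $T_\lambda\le_{\exc}n^4\sigma$, and Lemma \ref{reslemma} gives $N^*\le_{\exc}n^7\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The nonzero polynomials $\delta_{a,b}$ of Section \ref{resultant} do not depend on $\bg$. Define $W$ to be the union of the closures in $\PP^2$ of the curves
\[
x_0^{-a-b}x_1^ax_2^b=\gamma,\qquad\text{where $(a,b)$ is admissible, $\gamma\in\CC^*$ and $\delta_{a,b}(\gamma)=0$.}
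\]
This is a finite union of the required form.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\bg(\CC)\not\subset W$. We show that $G(\bg)\not\equiv0$ and
\begin{equation}\label{goal}
dT\le_{\exc}N^{(1)}_{G(\bg)}(0,r)+\frac\epsilon2\,T+2n^7\sigma .
\end{equation}
Since $2n^7\sigma=8T/n\le\epsilon T/4$ for large $r$, this gives (ii). Together with $N_{G(\bg)}(0,r)\le dT+O(1)$, it also gives (i). Note that $G(\bg)=g_0^dF$ and $F$ have the same order at each point outside $\Sigma$.

Assume first that \eqref{standing} holds. Write $G(\bg)=f_0+\dots+f_s$, where the $f_i$ are the nonzero terms of $G$ evaluated at $\bg$. They include nonzero constant multiples of $g_0^d,g_1^d,g_2^d$, so they define a curve in $\PP^s$ with characteristic $dT+O(1)$. By \eqref{indep} this curve lies in no hyperplane. Apply Theorem \ref{cartan} to the $s+1$ coordinates and their sum. All zeros of the $f_i$ lie in $\Sigma$, so
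\begin{align*}
dT&\le_{\exc}N^{(s)}_{G(\bg)}(0,r)+s(s+1)N_\Sigma+o(T)\\
&\le N^{(1)}_{G(\bg)}(0,r)+N^*+s(s+2)N_\Sigma+o(T).
\end{align*}
As $s+1\le M(d)\le n$, inequality \eqref{goal} follows from \eqref{sigma} and Theorem \ref{key}.

Assume now that an admissible monomial $u^av^b$ is a constant $\gamma$, and use the notation of Section \ref{resultant}. Since $\bg(\CC)\not\subset W$, we have $\delta(\gamma)\ne0$. So $R(\gamma,Y)$ has degree $e$ and distinct roots $\omega_1,\dots,\omega_e\in\CC^*$. Moreover $\bg=[1:\gamma^{\hat b}w^{-b}:\gamma^{-\hat a}w^a]$. Hence $w$ is not constant, $G(\bg)\not\equiv0$, and $dT=eT_w+O(1)$ by \eqref{degrees}. The zeros and poles of $w$ lie in $\Sigma$, and every point where $w=\omega_i$ is a zero of $G(\bg)$. Nevanlinna's second main theorem for the values $0,\infty,\omega_1,\dots,\omega_e$ gives
\[
dT=eT_w+O(1)\le_{\exc}N^{(1)}_{G(\bg)}(0,r)+N_\Sigma+o(T).
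\]
By \eqref{sigma}, this implies \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{campana}}\label{proofcampana}

\begin{proof}[Proof of Theorem \ref{campana}]
Choose coordinates in which $H_i=[x_i=0]$. As $\deg\Delta>3$, we have $\Delta_0\ne0$. Let $G$ be a reduced equation of its support, and apply Theorem \ref{main} with $\epsilon=\frac13$, so that $\ell=(96d^2)^8$. Let $\bg$ be a nonconstant orbifold entire curve in $(\PP^2,\Delta)$. Every zero of $G(\bg)$ has multiplicity at least $2$. If $\bg(\CC)\not\subset W$, then
\[
\bigl(d-\tfrac13\bigr)T_{\bg}(r)\le_{\exc}N^{(1)}_{G(\bg)}(0,r)\le\tfrac12N_{G(\bg)}(0,r)\le\tfrac d2\,T_{\bg}(r)+O(1),
\]
which is impossible for $d\ge1$.
\end{proof}

\end{document}
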